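\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cal}{\mathcal}

\begin{document}

\title{When is approximate scalar multiplication decidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some function at bounded distance from $x\mapsto ax$ can be added to $(\R,<,+,\Z)$ without losing decidability if and only if $a$ is algebraic. In every decidable expansion of $(\R,<,+,\Z)$ the scalars that can be approximated in this way form a real number field, and every real number field occurs. The underlying result is that the sets of integers definable in such a structure have Fourier spectrum of finite rank.
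\end{abstract}
\maketitle

\section{Introduction}

The theory of $(\R,<,+,\Z)$ is decidable, while that of $(\R,<,+,\cdot,\Z)$ is not. Hieronymi \cite{H} asked how much of multiplication a decidable structure between the two can contain, and he settled the case of exact scalar multiplication. Write $\lambda_a$ for the map $x\mapsto ax$. Then $(\R,<,+,\Z,\lambda_a)$ is decidable precisely when $a$ has degree at most two over $\Q$. The positive half builds on \cite{H2}, and the negative half is due to Hieronymi and Tychonievich \cite{HT}. Their argument needs the exact values of $\lambda_a$, and a bounded perturbation destroys the information it uses. It therefore leaves open whether the obstruction lies in the scalar or only in the demand for exactness:

\begin{center}
\emph{Which scalar multiplications can a decidable expansion of $(\R,<,+,\Z)$\\ carry out approximately?}
\end{center}

\noindent We answer this question for bounded errors, with no further assumption on the error or on the expansion. The dividing line moves from the quadratic numbers to the algebraic numbers.

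\begin{thmA} Let $a\in\R$.
\begin{itemize}
\item[(i)] There is $f:\R\to\R$ such that $f-\lambda_a$ is bounded and $(\R,<,+,\Z,f)$ is decidable if and only if $a$ is algebraic. In that case $\sup|f-\lambda_a|$ can be made arbitrarily small.
\item[(ii)] There is such an $f$ with $\lim_{x\to\infty}(f(x)-ax)=0$ if and only if $a$ has degree at most two over $\Q$.
\end{itemize}
\end{thmA}

\noindent Several scalars can be treated at once. For an expansion $\Cal R$ of $(\R,<,+,\Z)$, let $K(\Cal R)$ be the set of all $a\in\R$ such that $f-\lambda_a$ is bounded for some definable $f:\R\to\R$. Adding and composing functions shows that $K(\Cal R)$ is a $\Q$-subalgebra of $\R$. By a \textbf{real number field} we mean a subfield of $\R$ of finite degree over $\Q$.

\begin{thmB} If $\Cal R$ is decidable, then $K(\Cal R)$ is a real number field. Conversely, every real number field is equal to $K(\Cal R)$ for some decidable $\Cal R$ in which the approximating functions are definable without parameters.
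\end{thmB}

\noindent The existence statements follow quickly from the known theory of Pisot numeration systems \cite{BH,F,FS}. The new content is that nothing more is possible, in any decidable expansion. For transcendental scalars, it is already too much to be approximately right on a small proportion of the integers.

\begin{thmC} Let $a$ be transcendental and let $f:\R\to\R$. If $f(n)-an$ is bounded on some set of integers of positive upper Banach density, then $(\R,<,+,\Z,f)$ is undecidable.
\end{thmC}

\noindent These restrictions come from a theorem about all definable sets of integers. Put $e(x):=e^{2\pi ix}$. We say that $A\subseteq\Z$ \textbf{correlates} with a bounded function $u:\Z\to\mathbb C$ if
\[
\limsup_{N\to\infty}\ \sup_{M\in\Z}\ \frac1N\Big|\sum_{n\in A\cap[M,M+N)}u(n)\Big|>0.
\]

\begin{thmD} Let $\Cal R$ be a decidable expansion of $(\R,<,+,\Z)$. There is a finite-dimensional $\Q$-subspace $V$ of $\R$ with the following property. If a definable subset of $\Z$ correlates with $n\mapsto e(\alpha_0+\alpha_1n+\dots+\alpha_ln^l)$, then $\alpha_1\in V$ and $\alpha_2,\dots,\alpha_l\in\Q$.
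\end{thmD}

\noindent Thus a decidable structure detects only finitely many independent linear phases and no irrational phase of higher degree. For example, let $\alpha$ be irrational. The set $\{n:\cos(2\pi\alpha n^2)>0\}$ has correlation $1/\pi$ with $e(\alpha n^2)$. So it gives an undecidable theory, and it still does after arbitrary changes on a set of density $3/10$.

We will show that $aV\subseteq V$ whenever $\lambda_a$ is approximated as in Theorem C. This is why $a$ has to be algebraic. The first part of Theorem A is then formal.

\begin{proof}[Proof of Theorem A(i) from Theorem B]
If $f$ exists, then $a$ lies in the number field $K(\R,<,+,\Z,f)$. If $a$ is algebraic, take a decidable $\Cal R$ with $K(\Cal R)=\Q(a)$, and a function $f$ with $C:=\sup|f-\lambda_a|<\infty$ that is definable in $\Cal R$ without parameters. For each integer $N\geq1$ the function $x\mapsto f(Nx)/N$ is also definable without parameters, and it is within $C/N$ of $\lambda_a$.
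\end{proof}

The closest undecidability results concern explicitly given predicates and use their arithmetic properties. Besides \cite{HT}, see Konieczny \cite{K} for certain quadratic generalised polynomials, Brown and Konieczny \cite{BK} for rounded Hardy field functions, Hieronymi and Schulz \cite{HS} for powers of two independent bases, and Karimov, Nieuwveld and Ouaknine \cite{KNO} for linear recurrence sequences. For automatic sequences, the absence of correlation with irrational polynomial phases is known in a strong quantitative form; see Byszewski, Konieczny and M\"ullner \cite{BKM}. Here no automaton and no numeration system is available, and decidability is the only hypothesis.

Section 2 collects the facts we use. In Section 3 we show that a definable coloring of $\Z$ takes boundedly many values on each translate of a sufficiently fine set of return times. Storing a sequence in the successive approximations of one number is an idea taken from \cite{HT} and from Hieronymi and Walsberg \cite{HW}. In Section 4 the return times are turned into a compact group. We bound its dimension by the covering argument familiar from Hurewicz's theorem on dimension-raising maps \cite{HuW}, and we deduce Theorem D. Section 5 contains the remaining proofs.

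\subsection*{Notation} We have $0\in\N$. We write $\T$ for $\R/\Z$ and $\|x\|$ for the distance from $x$ to $\Z$. Definable means definable with parameters unless stated otherwise. A structure is called decidable if its theory, without parameters, is decidable. The shift $\sigma$ acts on two-sided sequences by $(\sigma x)_n=x_{n+1}$. All measures are Borel probability measures.

\section{Bohr sets, coverings and Pisot numbers}

Nothing in this section is new. Apart from the facts listed here, we use Pontryagin duality \cite{Ru}, and Birkhoff's theorem and the ergodic decomposition \cite{EW}.

\begin{fact}[Trakhtenbrot \cite{T}]\label{trak} It is undecidable whether a sentence in the language of one binary relation has a finite model.
\end{fact}

\noindent The \textbf{Bohr compactification} $b\Z$ is the compact group of all homomorphisms $\R/\Z\to\T$, with the topology of pointwise convergence. It contains $\Z$ as a dense subgroup, where $n$ is identified with $\theta\mapsto n\theta$.

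\begin{fact}[Bogolyubov, F{\o}lner \cite{Fo}]\label{bog} If $R\subseteq\N$ has positive upper density, then there is an open neighborhood $W$ of $0$ in $b\Z$ with $W\cap\Z\subseteq R+R-R-R$.
\end{fact}

\begin{fact}[Lebesgue; see {\cite[Chapter IV]{HuW}}]\label{leb} Suppose that a $k$-dimensional cube is covered by finitely many closed sets, none of which meets two opposite faces. Then some point lies in at least $k+1$ of these sets.
\end{fact}

\begin{fact}[Weyl, in the uniform version of \cite{L}]\label{weyl} If $q\in\R[x]$ has an irrational coefficient of positive degree, then $\frac1N\sum_{M\leq n<M+N}e(q(n))\to0$ as $N\to\infty$, uniformly in $M\in\Z$.
\end{fact}

\subsection*{Pisot numeration systems} A \textbf{Pisot number} is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than $1$. Every real number field is generated by a Pisot number \cite[Chapter I]{S}, and every positive power of that number is again a Pisot generator.

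Let $U=(U_n)_{n\in\N}$ be a strictly increasing sequence of integers with $U_0=1$. Assume that $U$ satisfies the linear recurrence given by the minimal polynomial of a Pisot number. Every natural number has a greedy representation $\sum_i d_iU_i$. A subset of $\N^m$ is \textbf{$U$-recognizable} if a finite automaton accepts exactly the greedy representations of its elements, padded with leading zeros to equal length. Let $V_U(n)$ be the least $U_i$ that occurs in the greedy representation of $n>0$, and put $V_U(0)=1$.

\begin{fact}[\cite{F,FS,BH}]\label{pisot} For every finite set of digits, a finite automaton recognizes the padded pairs consisting of a word in these digits and the greedy representation of its value. A subset of $\N^m$ is $U$-recognizable if and only if it is definable in $(\N,+,V_U)$, and this structure is decidable.
\end{fact}

\section{Coding finite graphs}

From now until the end of the proof of Proposition \ref{stab}, $\Cal R$ is a decidable expansion of $(\R,<,+,\Z)$.

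\subsection*{Limit sets} We will pass to limits of definable sets. This is harmless, because a finite graph can be found inside a finite window.

\begin{defn} A set $X\subseteq\Z^m$ is a \textbf{limit set} if there is a definable family $(X_c)_c$ of subsets of $\Z^m$ such that for every $M\in\N$ some $X_c$ agrees with $X$ on $[-M,M]^m$.
\end{defn}

\begin{lem}\label{closure} Every pointwise limit of translates of a limit set is a limit set. If $X_1,\dots,X_l$ are limit sets, then so is every set definable in $(\Z,<,+,X_1,\dots,X_l)$.
\end{lem}
\begin{proof}
For the first statement, use the family of all translates of the sets $X_c$. For the second, note that definable subsets of $\Z^m$ are limit sets, and that Boolean operations, products and permutations of coordinates preserve limit sets. It remains to treat the projection $X'\subseteq\Z^m$ of a limit set $X\subseteq\Z^{m+1}$. Consider the sets
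\[
X'_{c,N}:=\{x\in\Z^m\ :\ (x,y)\in X_c\text{ for some }y\in[-N,N]\}.
\]
Given $M$, choose $N\geq M$ such that each of the finitely many points of $X'\cap[-M,M]^m$ has a witness in $[-N,N]$. If $X_c$ agrees with $X$ on $[-N,N]^{m+1}$, then $X'_{c,N}$ agrees with $X'$ on $[-M,M]^m$.
\end{proof}

\begin{lem}\label{walks} There is no limit set $H\subseteq\Z^l\times\Z^2$ with the following property: there are arbitrarily large finite sets $C\subseteq\Z$ such that for every finite sequence $\kappa_1,\dots,\kappa_n$ in $C$, the relation $\{(\kappa_i,\kappa_{i+1}):1\leq i<n\}$ is a fiber $H_z$.
\end{lem}
\begin{proof}
Suppose that $H$ exists, and let $(H^c)_c$ witness that it is a limit set. The relations $(H^c)_z\cap(\Z\cap[-M,M])^2$ form a family $\Cal F$ of finite binary relations that contains every finite fiber of $H$. After adding all parameters to the index, $\Cal F$ is definable without parameters, and its members are still finite. A finite strongly connected directed graph has a walk that uses all its edges. So every such graph with at least two vertices is isomorphic to a member of $\Cal F$.

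Any finite directed graph becomes strongly connected when we add a new vertex joined to all others in both directions. Hence a sentence has a finite model if and only if it holds in a nonempty graph obtained from a member of $\Cal F$ by deleting one vertex. The latter condition is effectively expressed by a sentence about $\Cal R$. This contradicts Fact \ref{trak}.
\end{proof}

\subsection*{Return times} We identify subsets of $\Z$ with words $w:\Z\to\{0,1\}$. Given $w$ and $t\in\N$, write $x\sim_ty$ if $w(x+j)=w(y+j)$ for all $|j|\leq t$. Set
\[
R_t:=\{r\in\N: r\sim_t0\},\qquad A_t:=R_t+R_t+R_t-R_t-R_t.
\]
Both sets decrease as $t$ grows. Directly from the definition,
\begin{equation}\label{return}
x+r\sim_tx\quad\text{for all }x\in\N\text{ and }r\in R_{t+x}.
\end{equation}

\begin{defn} The word $w$ is \textbf{admissible} if it is a limit set, it is not periodic, and every $R_t$ has positive upper density.
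\end{defn}

\noindent Fix an admissible $w$ for the rest of this section. For $x\in\N$, let $\pi_t(x)$ be the least $y\in\N$ with $y\sim_tx$. We say that $t$ \textbf{isolates} $x$ if $\pi_t(x)=x$. Since $w$ is not periodic, all sufficiently large $t$ isolate $x$. Hence the set
\[
T(x):=\{t\geq1:\pi_t(x)\neq\pi_{t-1}(x)\}
\]
is finite. Note that $T(0)=\emptyset$. The next lemma allows a single number to mark a rapidly increasing sequence of levels.

\begin{lem}\label{mark} For all $y,M\in\N$ there are $y'\in\N$ and $t>M$ with $T(y')=T(y)\cup\{t\}$.
\end{lem}
\begin{proof}
Increase $M$ so that it isolates $y$. By \eqref{return} there is $z>y$ with $z\sim_My$. Let $t$ be least with $z\not\sim_ty$, so that $t>M$, and put $y':=\pi_t(z)$. For $u<t$ we have $y'\sim_uy$, and thus $\pi_u(y')=\pi_u(y)$. In particular $\pi_{t-1}(y')=y$. For $u\geq t$ we have $\pi_u(y')=y'$, and $y'\neq y$.
\end{proof}

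\begin{defn} A \textbf{family of colorings} is a map $\chi:\N\times\Z\to\Z$ whose graph is a limit set and for which each $\chi_s:=\chi(s,\cdot)$ has finite image.
\end{defn}

\begin{prop}\label{few} Let $\chi$ be a family of colorings. There is $k\in\N$ such that for every $s$ there is $t$ with $|\chi_s(c+A_t)|\leq k$ for all $c\in\Z$.
\end{prop}
\begin{proof}
Suppose not, and let $k$ be arbitrary. There is $s$ such that for every $t$ some translate of $A_t$ has more than $k$ colors under $\chi_s$. As $\chi_s$ has finite image, the same set $C$ of more than $k$ colors arises for infinitely many $t$. Write $C=\chi_s(c_0+A_{t_0})$. Because the sets $A_t$ decrease, for every $t$ there is $c$ with
\[
\chi_s(c_0+A_{t_0})\subseteq\chi_s(c+A_t).
\]
Let $c(t)$ be the first such $c$ in the list $0,1,-1,2,-2,\dots$.

For $r=(r^1,\dots,r^5)\in\Z^5$ put $\ell(r):=r^1+r^2+r^3-r^4-r^5$. We apply $\pi_t$ and $\sim_t$ to tuples coordinatewise. Let $\kappa_1,\dots,\kappa_n\in C$. We construct $x_i\in\N^5$ and $y_i,t_i\in\N$ for $1\leq i\leq n+1$, starting from $x_1=0$ and $y_0=0$.

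Suppose that $x_i$ and $y_{i-1}$ are given. By Lemma \ref{mark}, choose $y_i$ and $t_i>t_{i-1}$ such that $T(y_i)=\{t_1,\dots,t_i\}$ and $t_i$ isolates every coordinate of $x_i$. If $i\leq n$, put $\tau_i:=t_i+\max x_i$. By the choice of $c(\tau_i)$ there is $r_i\in(R_{\tau_i})^5$ with
\[
\chi_s\big(c(\tau_i)+\ell(r_i)\big)=\kappa_i.
\]
Set $x_{i+1}:=x_i+r_i$. Then $x_{i+1}\sim_{t_i}x_i$ by \eqref{return}.

Let $x:=x_{n+1}$ and $y:=y_{n+1}$. For every $i$ we have $x\sim_{t_i}x_i$, and therefore $\pi_{t_i}(x)=x_i$. For consecutive elements $t<t'$ of $T(y)$ define
\[
\kappa(t):=\chi_s\Big(c\big(t+\max\pi_t(x)\big)+\ell\big(\pi_{t'}(x)-\pi_t(x)\big)\Big).
\]
Then $\kappa(t_i)=\kappa_i$ for $1\leq i\leq n$. So $\{(\kappa_i,\kappa_{i+1}):1\leq i<n\}$ is the set of pairs $(\kappa(t),\kappa(t'))$, where $t<t'<t''$ run through the triples of consecutive elements of $T(y)$.

This description is a formula of $(\Z,<,+,w,\chi)$ with parameters $s,c_0,t_0,x,y$. The formula does not depend on $k$ or on the sequence. By Lemma \ref{closure} it defines a limit set, contrary to Lemma \ref{walks}.
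\end{proof}

\section{The spectrum of a decidable structure}

\subsection*{A compact group} Assume for now that an admissible word exists, and let $w$ be any such word. Consider the group
\[
E:=\Big\{\theta\in\R\ :\ \lim_{t\to\infty}\ \sup_{r\in R_t}\|\theta r\|=0\Big\}.
\]
It contains $\Z$. Let $V$ be its $\Q$-linear span, and let $G$ be the compact group of all homomorphisms $E/\Z\to\T$. The restriction map $\rho:b\Z\to G$ is a continuous surjection. We write $\gamma:\Z\to G$ for its restriction to $\Z$. A nonempty closed subsemigroup of a compact group is a subgroup. In particular, already $\gamma(\N)$ is dense in $G$.

\begin{lem}\label{nbhd} For every $t$ there is an open neighborhood $O$ of $0$ in $G$ with $\gamma^{-1}(O)\subseteq A_t$.
\end{lem}
\begin{proof}
Take closures in $b\Z$ and set $H:=\bigcap_u\overline{R_u}$. For $y\in R_u$ we have $y+R_{u+y}\subseteq R_u$ by \eqref{return}, so $y+H\subseteq\overline{R_u}$. It follows that $H+H\subseteq H$. As $0\in H$, the set $H$ is a closed subgroup. By compactness, every open set containing $H$ contains some $\overline{R_u}$. Hence all elements of $H$ vanish at $\theta$ if and only if $\theta\in E$. By duality, $H=\ker\rho$.

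Let $W$ be given by Fact \ref{bog} for $R_t$. The set $W':=R_t+W$ is open, it contains $\overline{R_t}\supseteq H$, and $W'\cap\Z\subseteq A_t$. So $O:=G\setminus\rho(b\Z\setminus W')$ is as required.
\end{proof}

\begin{lem}\label{order} Let $\chi$ be a family of colorings. There is $k$ such that for every $s$, each point of $G$ lies in the closure of $\gamma(\chi_s^{-1}(\kappa))$ for at most $k$ colors $\kappa$.
\end{lem}
\begin{proof}
Take $k$ from Proposition \ref{few}. Given $s$, take $t$ from that proposition and $O$ from Lemma \ref{nbhd}. For $g\in G$ choose $c\in\Z$ with $g\in\gamma(c)+O$. If $g$ lies in the closure of $\gamma(\chi_s^{-1}(\kappa))$, then the color $\kappa$ occurs in $c+\gamma^{-1}(O)\subseteq c+A_t$.
\end{proof}

\noindent Let $\eta_t(n)$ be the least $j\in\N$ with $n-j\in A_t$. Finitely many of the sets $\gamma(j)+O$ with $j\in\N$ cover $G$. So $\eta_t$ is defined everywhere and has finite image. By Lemma \ref{closure}, $\eta$ is a family of colorings. The definition of $E$ gives
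\begin{equation}\label{eta}
\lim_{t\to\infty}\ \sup_{n\in\Z}\ \|\theta n-\theta\eta_t(n)\|=0\qquad\text{for all }\theta\in E.
\end{equation}

\begin{prop}\label{rank} The space $V$ is finite-dimensional over $\Q$.
\end{prop}
\begin{proof}
Let $k$ be given by Lemma \ref{order} for $\eta$. Suppose that $\dim_\Q V>k$. Then there are $\theta_1,\dots,\theta_k\in E$ such that $1,\theta_1,\dots,\theta_k$ are linearly independent over $\Q$. Choose a $\Q$-linear map $L:\R\to\R^k$ that sends $1$ to $0$ and $\theta_i$ to the $i$-th standard basis vector. Define a continuous map $\iota:\R^k\to G$ by
\[
\iota(u)(\theta):=\langle L(\theta),u\rangle \bmod 1.
\]
Thus $\iota(u)(\theta_i)=u_i\bmod1$.

By \eqref{eta}, choose $t$ with $\|\theta_in-\theta_i\eta_t(n)\|\leq1/8$ for all $i$ and $n$. Let $F_j$ be the preimage under $\iota$ of the closure of $\gamma(\eta_t^{-1}(j))$. These finitely many closed sets cover $\R^k$. For $u\in F_j$ we have $\|u_i-\theta_ij\|\leq1/8$. Hence no $F_j$ meets two opposite faces of $[0,1/2]^k$. By Fact \ref{leb}, some $u$ lies in $k+1$ of the sets $F_j$. The point $\iota(u)$ contradicts the choice of $k$.
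\end{proof}

\noindent If there is no admissible word, we set $E:=\Z$, $V:=\Q$, $G:=\{0\}$ and $\eta_t:=0$. Then \eqref{eta} and Proposition \ref{rank} hold trivially. In both cases $E$ is countable, so $G$ is metrizable. We let $\Z$ act on $G$ by translation by $\gamma(1)$, on sequence spaces by the shift, and on products diagonally.

\begin{lem}\label{fibers} Let $v\in\{0,1\}^\Z$ be a limit set, and let $\mu$ be an ergodic measure on the orbit closure of $(v,0)$ in $\{0,1\}^\Z\times G$. Then there are $k\in\N$ and a closed set $Y$ with $\mu(Y)=1$ such that every fiber of $Y$ over $G$ has at most $k$ points.
\end{lem}
\begin{proof}
Suppose first that there is an admissible word, and let $Y$ be the whole orbit closure. Let $\chi_s(n)$ be the first $m$ in the list $0,1,-1,\dots$ with $v(m+j)=v(n+j)$ for all $|j|\leq s$. This is a family of colorings; let $k$ be given by Lemma \ref{order}. If $Y$ had $k+1$ points over $g$, their first coordinates would have distinct restrictions to some $[-s,s]$. Then $g$ would lie in the closure of $\gamma(\chi_s^{-1}(\kappa))$ for $k+1$ colors $\kappa$, which is impossible.

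Suppose now that there is no admissible word, so that $G$ is trivial. Choose a word $x$ that is generic for $\mu$ and lies in the support of $\mu$. Its sets of return times have positive density, and $x$ is a limit set by Lemma \ref{closure}. So $x$ is periodic, and $\mu$ is concentrated on its finite orbit.
\end{proof}

\subsection*{Proof of Theorem D} In view of Proposition \ref{rank}, Theorem D is a special case of the next result.

\begin{prop}\label{phase} Let $p(x)=\alpha_0+\alpha_1x+\dots+\alpha_lx^l\in\R[x]$. If a limit set $v\subseteq\Z$ correlates with $e(p(n))$, then $\alpha_1\in V$ and $\alpha_2,\dots,\alpha_l\in\Q$.
\end{prop}
\begin{proof}
Suppose the conclusion fails. Let $d$ be the largest index $\geq2$ with $\alpha_d\notin\Q$. If there is none, put $d:=1$; in that case $\alpha_1\notin V$. Let $z^*\in\T^\Z$ be the sequence $(p(n)\bmod 1)_{n\in\Z}$. For $y\in\T$, let $\tau_y$ be the map that adds $y$ to every term of a sequence in $\T^\Z$. On products we let $\tau_y$ act on this factor only. It commutes with the action of $\Z$.

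We claim that every invariant measure $\nu$ on the orbit closure of $(0,z^*)$ in $G\times\T^\Z$ is preserved by every $\tau_y$. The characters of $G\times\T^\Z$ are the functions
\[
\psi(g,z)=e\Big(g(\theta)+\sum_jm_jz_j\Big),
\]
where $\theta\in E$ and almost all of the integers $m_j$ are zero. Put $m:=\sum_jm_j$, so that $\psi\circ\tau_y=e(my)\psi$. It suffices to show that $\int\psi\,d\nu=0$ when $m\neq0$. Along the orbit of $(0,z^*)$ the character $\psi$ takes the values $e(q(n))$, where
\[
q(n)=\theta n+\sum_jm_jp(n+j).
\]
Modulo $\Q$, the coefficient of $n^d$ in $q$ is $m\alpha_d$ if $d\geq2$, and it is $m\alpha_1+\theta$ if $d=1$. In both cases it is irrational. By Fact \ref{weyl}, the ergodic averages of $\psi$ tend to $0$ uniformly on the orbit, and hence on its closure. This proves the claim.

Consider the continuous function $F(x,g,z):=x_0e(z_0)$ on $\{0,1\}^\Z\times G\times\T^\Z$. Take a weak limit of the empirical measures of the orbit of $(v,0,z^*)$ along intervals that witness the correlation, and pass to a suitable ergodic component. We obtain an ergodic measure $\mu$ on the orbit closure with $c:=\int F\,d\mu\neq0$. Let $Y$ and $k$ be given by Lemma \ref{fibers} for the marginal of $\mu$ on the first two factors. Let $\nu$ be its marginal on the last two factors.

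For $y\in\T$, the measure $\mu_y:=(\tau_y)_*\mu$ is ergodic, it is concentrated on $Y\times\T^\Z$, and $\int F\,d\mu_y=e(y)c$. By the claim, its marginal on the last two factors is again $\nu$. Birkhoff's theorem for $\mu_y$ now shows that for $\nu$-almost every $(g,z)$ there is $x$ with
\[
(x,g)\in Y\quad\text{and}\quad\lim_{N\to\infty}\frac1N\sum_{0\leq n<N}x_ne(z_n)=e(y)c.
\]
Choose one pair $(g,z)$ for which this holds for $k+1$ different values of $y$. The limits are distinct, so the corresponding words $x$ are distinct. Thus $Y$ has $k+1$ points over $g$, a contradiction.
\end{proof}

\section{Approximating scalar multiplication}

\subsection*{Scalars preserve the spectrum} We keep $E$, $V$ and $\eta$ from Section 4. To apply Proposition \ref{phase}, we need to recover the error $f(n)-an$ from the increments of $f$. The second step below does this by a measurable form of the Gottschalk--Hedlund argument \cite{GH}.

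\begin{prop}\label{stab} Let $f:\Z\to\Z$ be definable, and let $a\in\R$. If $f(n)-an$ is bounded on a set of positive upper Banach density, then $aV\subseteq V$.
\end{prop}
\begin{proof}
Regard $\varepsilon_n:=f(n)-an$ as a sequence in the one-point compactification $\R\cup\{\infty\}$. Let $\Omega$ be its orbit closure under the shift, and put $D:=\{\omega\in\Omega:\omega_0\neq\infty\}$. By hypothesis, some weak limit of empirical measures gives positive mass to a closed set of the form $\{\omega:|\omega_0|\leq C\}$. Hence there is an ergodic measure $\mu$ on $\Omega$ with $\mu(D)>0$.

\emph{Step 1: points of $\Omega$ give limit sets.} Let $\omega\in\Omega$, and put $D_\omega:=\{n:\omega_n\neq\infty\}$. Choose integers $n_i$ such that $\sigma^{n_i}\varepsilon\to\omega$ and $an_i-\lfloor an_i\rfloor$ converges to some $b\in[0,1]$. For $n\in D_\omega$, the integers $f(n_i+n)-\lfloor an_i\rfloor$ converge to
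\begin{equation}\label{fomega}
f_\omega(n):=an+b+\omega_n.
\end{equation}
For $n\notin D_\omega$, their absolute values tend to infinity. So $f_\omega$ maps $D_\omega$ into $\Z$, and its graph is a pointwise limit of translates of the graph of $f$. By Lemma \ref{closure}, this graph is a limit set.

Let $\Cal A$ be the Boolean algebra of subsets of $D$ generated by the sets
\[
D_{j,m}:=\{\omega\in D\ :\ \omega_j\neq\infty\text{ and }\omega_j-\omega_0+aj=m\}\qquad(j\in\N,\ m\in\Z).
\]
We have $\sigma^n\omega\in D_{j,m}$ if and only if $n,n+j\in D_\omega$ and $f_\omega(n+j)-f_\omega(n)=m$. Therefore $\{n:\sigma^n\omega\in B\}$ is a limit set for all $B\in\Cal A$ and $\omega\in\Omega$.

\emph{Step 2: the increments determine the error.} The function
\[
J(y):=\int_D\arctan(y+\omega_0)\,d\mu(\omega)
\]
is continuous and strictly increasing. By Birkhoff's theorem, for almost every $\omega$ the averages of $\arctan(y+\omega_j)$ over $j\in D_\omega\cap[0,N)$, normalized by $1/N$, converge to $J(y)$ for all rational $y$. By equicontinuity they do so for all real $y$. Taking $y=-\omega_0$ gives
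\[
J(-\omega_0)=\lim_{N\to\infty}\frac1N\sum_{j\in D_\omega\cap[0,N)}\arctan(\omega_j-\omega_0)\qquad\text{for almost every }\omega\in D.
\]
By Step 1, $\omega_j-\omega_0+aj$ is an integer whenever $\omega\in D$ and $\omega_j\neq\infty$. So the right hand side is measurable with respect to the $\sigma$-algebra generated by $\Cal A$. As $J$ is injective, the same is true of $\omega\mapsto\omega_0$ on $D$, up to a null set.

\emph{Step 3: a correlation.} Let $\theta\in E$. By Step 2 there is $h:D\to\mathbb C$ with finitely many values and with level sets in $\Cal A$ such that
\[
\int_D|h(\omega)-e(-\theta\omega_0)|\,d\mu(\omega)<\mu(D)/4.
\]
Fix $\omega\in\Omega$ at which the conclusion of Birkhoff's theorem holds for this integrand, extended by zero, and for the indicator function of $D$. By \eqref{eta}, choose $t$ with $|e(\theta m)-e(\theta\eta_t(m))|\leq1/4$ for all $m\in\Z$. For $n\in D_\omega$ set
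\[
u(n):=h(\sigma^n\omega)\,e\big(\theta\,\eta_t(f_\omega(n))\big).
\]
This function has finitely many values. Its level sets are limit sets, by Step 1 and Lemma \ref{closure}. By \eqref{fomega} we have $e(\theta an+\theta b)=e(-\theta\omega_n)\,e(\theta f_\omega(n))$, and hence
\[
|u(n)-e(\theta an+\theta b)|\leq|h(\sigma^n\omega)-e(-\theta\omega_n)|+1/4.
\]
The set $D_\omega$ has density $\mu(D)$ in $\N$. Consequently
\[
\liminf_{N\to\infty}\frac1N\Big|\sum_{n\in D_\omega\cap[0,N)}\overline{u(n)}\,e(\theta an)\Big|\geq\mu(D)/2.
\]
So some level set of $u$ correlates with $e(\theta an)$, and $\theta a\in V$ by Proposition \ref{phase}. Since $E$ spans $V$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $(\R,<,+,\Z,f)$ is decidable, and apply Proposition \ref{stab} to $n\mapsto\lfloor f(n)\rfloor$. As $1\in V$, all powers of $a$ lie in the finite-dimensional space $V$. So $a$ is algebraic.
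\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
If $a$ has degree at most two, then $f=\lambda_a$ works by \cite[Theorem A]{H}. Conversely, let $a$ be irrational, let $f(x)-ax\to0$ as $x\to\infty$, and suppose that $(\R,<,+,\Z,f)$ is decidable. Write $\{x\}$ for the fractional part of $x$. Choose $b\in\R$ with $an+b\notin\frac12\Z$ for all $n\in\Z$, and integers $n_i\to\infty$ with $an_i\to b$ in $\T$. The translates by $-n_i$ of the definable set $\{n\in\Z:\{f(n)\}<1/2\}$ converge pointwise to
\[
w:=\{n\in\Z:\{an+b\}<1/2\}.
\]
This word is not periodic. For each $t$ there is $\delta>0$ such that $R_t$ contains all $n\in\N$ with $\|an\|<\delta$. Hence $w$ is admissible, and we may use it to define $E$ and $V$.

If $\theta\notin\Q+\Q a$, then by Kronecker's theorem every $R_t$ contains some $n$ with $\|\theta n\|>1/4$, so $\theta\notin E$. Thus $V\subseteq\Q+\Q a$. Proposition \ref{stab} gives $a^2\in V$, and so $a$ is quadratic.
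\end{proof}

\subsection*{Proof of Theorem B} If $\Cal R$ is decidable, then $K(\Cal R)\subseteq V$ by Proposition \ref{stab}. A finite-dimensional $\Q$-subalgebra of $\R$ is a real number field. This proves the first assertion.

For the second, let $K$ be a real number field. Let $\beta=\beta_1$ be a Pisot generator of $K$, with conjugates $\beta_1,\dots,\beta_d$. After replacing $\beta$ by a power, we may assume that $\beta\geq2$ and $\prod_{j\geq2}(1-|\beta_j|)^{-1}<2$. Define $U_n$ and $\epsilon_n$ by
\[
\sum_{n\geq0}U_nz^n=\prod_{j=1}^d\frac1{1-\beta_jz},\qquad\sum_{n\geq0}\epsilon_nz^n=\prod_{j=2}^d\frac1{1-\beta_jz}.
\]
The $U_n$ are integers, $U_0=1$, and they satisfy the recurrence given by the minimal polynomial of $\beta$. Moreover,
\begin{equation}\label{shift}
U_{n+1}-\beta U_n=\epsilon_{n+1}\qquad\text{and}\qquad\sum_{n\geq1}|\epsilon_n|<1.
\end{equation}
It follows that $U_n<U_{n+1}<(\beta+1)U_n$. It also follows that $U_n/\beta^n$ converges to the positive number $\xi:=\sum_{n\geq0}\epsilon_n\beta^{-n}$. In particular, Fact \ref{pisot} applies.

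Put $\Cal P:=(\R,<,+,\Z,V_U)$. Splitting a real number into its integer and fractional parts interprets $\Cal P$ in the disjoint union of $(\Z,<,+,V_U)$ and the ordered set $[0,1)$ with addition modulo $1$. Both structures are decidable. By the Feferman--Vaught theorem \cite{FV}, $\Cal P$ is decidable, and every subset of $\N^m$ definable in $\Cal P$ is definable in $(\N,+,V_U)$.

We first show that $K\subseteq K(\Cal P)$. If $\sum_id_iU_i$ is the greedy representation of $n$, put $S(n):=\sum_id_iU_{i+1}$. Appending a zero to a word and normalizing the result are both recognized by finite automata. So $S$ is definable without parameters, by Fact \ref{pisot}. The digits are less than $\beta+1$, so \eqref{shift} gives $|S(n)-\beta n|\leq\beta+1$. The odd function that sends $x\geq0$ to $S(\lfloor x\rfloor)$ is therefore at bounded distance from $\lambda_\beta$. Rational linear combinations of its iterates approximate $\lambda_a$ for every $a\in\Q[\beta]=K$, and they are definable without parameters.

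Finally, let $a\in K(\Cal P)$ be positive. There is $g:\N\to\N$ with $U$-recognizable graph such that $g(n)-an$ is bounded. Take an automaton for this graph that reads the most significant digits first, and take $n$ larger than its number of states. The representation of $U_n$ is $10^n$, and the accepting run on $(U_n,g(U_n))$ has a loop within the last $n$ positions. Pumping this loop gives $c\in\N$ and words $x,y,z$, with $y$ nonempty, such that
\[
xy^iz\ \text{ represents }\ g(U_{l_i-c-1})\qquad\text{for all }i,\text{ where }l_i:=|xy^iz|.
\]
Write $d_1d_2\cdots$ for the infinite word $xyyy\cdots$. Then $g(U_{l_i-c-1})/\beta^{l_i}\to\xi\sum_{j\geq1}d_j\beta^{-j}$ and $U_{l_i-c-1}/\beta^{l_i}\to\xi\beta^{-c-1}$. Hence
\[
a=\beta^{c+1}\sum_{j\geq1}d_j\beta^{-j}.
\]
The digits $d_j$ are eventually periodic, so $a\in\Q(\beta)$. Thus $K(\Cal P)=K$. \qed

\section{Conclusion}

For exact scalar multiplication, the fields compatible with decidability are those of degree at most two \cite{H}. Once a bounded error is allowed, they are exactly the real number fields. The cubic and higher algebraic scalars are excluded in \cite{H} only because of exactness, while transcendental scalars remain excluded under every bounded perturbation. We end with some remarks on the scope of these results.

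\subsection*{1} Sections 3 and 4 and Proposition \ref{stab} involve only sets of integers. So Theorems B, C and D hold for expansions of $(\Z,<,+)$ as well, with integer-valued functions. The order cannot be omitted. Khani, Valizadeh and Zarei \cite{KVZ} show that $(\Z,+,n\mapsto\lfloor an\rfloor)$ is decidable for every computable transcendental $a$.

\subsection*{2} In these parts of the paper, decidability is used only in Lemma \ref{walks}. A structure that violates one of our restrictions therefore defines all finite connected graphs by a single formula with parameters. We do not claim that it defines multiplication.

\subsection*{3} We have not been able to treat all sublinear errors. Suppose that $f(x)/x\to a$ as $x\to\infty$ and that $(\R,<,+,\Z,f)$ is decidable. Must $a$ be algebraic? Theorem C gives a positive answer when the error stays bounded on a set of integers of positive upper Banach density. The general case is left open.

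\end{document}
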